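\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\scal}{\mathrm{scal}}

\begin{document}

\title[A short proof of Brendle's Harnack inequality]{A short proof of Brendle's Harnack inequality for the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Hamilton's differential Harnack inequality \cite{Hamilton-Harnack} applies to complete Ricci flows whose curvature operator is bounded and nonnegative. Brendle \cite{Brendle} obtained a Harnack inequality under a weaker hypothesis, which had appeared in the proof of the differentiable sphere theorem \cite{Brendle-Schoen}. We give a short proof of Brendle's theorem. It rests on one observation: the Harnack expression is the curvature tensor of an explicit Lorentzian Ricci soliton.

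Let $g(t)$, $t \in (0,T)$, be complete metrics on a connected $n$-manifold $M$ with $\partial_t g = -2\,\Ric$. Our sign convention is
\[R(X,Y,Z,W) = g(D_X D_Y W - D_Y D_X W - D_{[X,Y]} W,Z).\]
The inequality involves Hamilton's tensors
\begin{align*}
P_{ijk} &= D_i \Ric_{jk} - D_j \Ric_{ik}, \\
M_{ij} &= \Delta \Ric_{ij} - \frac{1}{2} \, D_i D_j \scal + 2 \, R_{ikjl} \, \Ric^{kl} - \Ric_i^k \, \Ric_{jk} + \frac{1}{2t} \, \Ric_{ij}.
\end{align*}

\begin{theorem}[Brendle \cite{Brendle}]
\label{main}
Let the isotropic curvature of $(M,g(t)) \times \mathbb{R}^2$ be nonnegative for each $t$, and let $\scal$ be bounded above on $M \times (\alpha,T)$ for each $\alpha \in (0,T)$. Then, at every point of $M \times (0,T)$, any two tangent vectors $v,w$ of $M$ satisfy
\[M(w,w) + 2 \, P(v,w,w) + R(v,w,v,w) \geq 0.\]
\end{theorem}

Summing over an orthonormal basis of vectors $w$ gives the trace inequality:

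\begin{corollary}
\label{trace}
Under the hypotheses of Theorem \ref{main}, every tangent vector $v$ satisfies
\[\partial_t \scal + \frac{1}{t} \, \scal + 2 \, \partial_i \scal \, v^i + 2 \, \Ric(v,v) \geq 0.\]
\end{corollary}

The laborious part of the known proofs is the evolution equation for the Harnack expression. Hamilton computed the evolution of $P_{ijk}$ and $M_{ij}$ directly. Chow and Chu \cite{Chow-Chu} explained the result by means of a space-time connection compatible with a degenerate metric (see also \cite{Chow-Knopf}). Brendle quotes Hamilton's formulas and assembles them into one equation for a space-time tensor, and Wilking's proof for compact manifolds \cite{Wilking} starts from that equation. The work closest to ours is that of Cabezas-Rivas and Topping \cite{CT}. They compute the curvature of the metrics
\[\frac{1}{t} \, g + \Big ( \frac{N}{2t^3} + \frac{\scal}{t} + \frac{n}{2t^2} \Big ) \, dt^2,\]
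show that these are expanding solitons up to errors of order $1/N$ in every $C^k_{\rm loc}$, and recover the equation from the associated approximate Ricci flows as $N \to \infty$.

We follow their idea of using a soliton, but replace the large parameter by a null direction. The metric
\begin{equation}
\label{metric}
G = \frac{1}{t} \, (g + \scal \, dt^2) + 2 \, t^{-3/2} \, dt \, ds
\end{equation}
on $M \times (0,T) \times \mathbb{R}$ is an \emph{exact} expanding soliton, and its curvature tensor is \emph{exactly} $1/t$ times the Harnack tensor. Both facts take a few lines to check, and the evolution equation is then the ordinary curvature equation for $G$. There are no error terms and no limit in $N$, and we never differentiate the expressions defining $P_{ijk}$ and $M_{ij}$. Metrics with a parallel null field go back to Brinkmann \cite{Brinkmann} and Eisenhart \cite{Eisenhart}. In string theory, Tseytlin \cite{Tseytlin} showed that such a metric solves the steady soliton equation (with higher order corrections) if its transverse part follows the renormalization group flow, modified by suitable diffeomorphisms. We have not found the metric (\ref{metric}), or this use of it, in the literature.

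The other two steps are condensed forms of known arguments. Section 3 is the complex second variation argument of Mok \cite{Mok}, Ni and Wolfson \cite{Ni-Wolfson}, and Wilking \cite{Wilking}, with the final matrix inequality written as a square. Section 4 uses the barrier of Hamilton and Brendle. As in \cite{CT} and \cite{Wilking}, we use the vector $t \, \partial_t$ in place of $\partial_t$, so that nothing is singular at $t = 0$. We quote only the standard evolution equations for the curvature, Shi's derivative estimates, and the existence of an exhaustion function.

We extend all tensors complex-linearly, and abbreviate
\[U[z,w] = U(z,w,\bar z,\bar w)\]
for a $4$-tensor $U$. Nonnegative isotropic curvature means that $R[z,w] \geq 0$ whenever the complex bilinear extension of the metric vanishes on the span of $z$ and $w$ (see \cite{Micallef-Moore}). The hypothesis of Theorem \ref{main} enters through the following remark, attributed in \cite{Ni-Wolfson} to Wallach.

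\begin{lemma}
\label{complex}
If $M \times \mathbb{R}^2$ has nonnegative isotropic curvature, then $R[z,w] \geq 0$ for all $z,w \in T_x M \otimes \mathbb{C}$.
\end{lemma}

\textbf{Proof.}
Every complex symmetric $2 \times 2$ matrix has the form $X^T X$. So there are $z',w' \in \mathbb{C}^2$ whose bilinear Gram matrix is the negative of that of $z,w$. The product metric vanishes on the span of $z+z'$ and $w+w'$, and the curvature of the product on this pair is $R[z,w]$. \qed

\section{A Lorentzian soliton and the evolution of its curvature}

This section is local and needs no curvature assumption. We use the coordinates $x^0 = \log t$, $x^1,\hdots,x^n$, $s$, so that $\partial_0 = t \, \partial_t$. The indices $i,j,k,l,p,q$ run from $1$ to $n$, and $a,b$ from $0$ to $n$. Put
\[\rho = t \, \scal, \qquad A = t \, \Ric + \frac{1}{2} \, \mathrm{id} \in \mathrm{End}(TM).\]
Up to symmetry, the nonzero components of $G$ and its inverse are
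\begin{align*}
G_{ij} &= t^{-1} g_{ij}, & G_{00} &= \rho, & G_{0s} &= t^{-1/2}, \\
G^{ij} &= t \, g^{ij}, & G^{ss} &= -t \rho, & G^{0s} &= t^{1/2}.
\end{align*}
Let $\tilde D$ be the Levi-Civita connection of $G$. The field $\partial_s$ is Killing and its dual one-form $t^{-1/2} \, dx^0$ is closed, so $\partial_s$ is parallel.

Call a covariant tensor \emph{basic} if it is independent of $s$ and vanishes whenever one argument is $\partial_s$. Since $\partial_s$ is parallel, the curvature tensor $\Rm_G$ is basic, and so is the covariant derivative of any basic tensor. The form of the inverse metric gives the rule
\begin{equation}
\label{rule}
\text{\it on basic tensors, contraction with $G^{-1}$ is contraction with $t \, g^{pq}$.}
\end{equation}

We need the connection only modulo $\partial_s$, which we indicate by $\equiv$. We have $\partial_0 G_{ij} = -2t^{-1} A_{ij}$, and the Christoffel symbols are
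\[\tilde\Gamma_{ab}^k = \frac{t}{2} \, g^{kl} (\partial_a G_{bl} + \partial_b G_{al} - \partial_l G_{ab}), \qquad \tilde\Gamma_{ab}^0 = \frac{t^{1/2}}{2} \, (\partial_a G_{bs} + \partial_b G_{as}).\]
Therefore
\begin{equation}
\label{connection}
\tilde D_i \partial_j \equiv D_i \partial_j, \quad \tilde D_i \partial_0 = \tilde D_0 \partial_i \equiv -A \partial_i, \quad \tilde D_0 \partial_0 \equiv -\frac{t^2}{2} \, \nabla \scal - \frac{1}{2} \, \partial_0.
\end{equation}
This is the space-time connection used in \cite{Brendle}. The next result identifies
\[S = t \, \Rm_G\]
with Brendle's space-time curvature tensor.

\begin{proposition}
\label{curvature}
We have $S_{ijkl} = R_{ijkl}$, $S_{ij0k} = t \, P_{ijk}$, and $S_{i0j0} = t^2 M_{ij}$.
\end{proposition}

\textbf{Proof.}
Since $\partial_s$ is parallel and orthogonal to $\partial_k$, we may compute modulo $\partial_s$ before pairing with $\partial_k$. The first identity is immediate from (\ref{connection}). Moreover,
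\begin{align*}
[\tilde D_i,\tilde D_j] \, \partial_0 &\equiv -(D_i A) \partial_j + (D_j A) \partial_i, \\
[\tilde D_i,\tilde D_0] \, \partial_0 &\equiv -\frac{t^2}{2} \, D_i \nabla \scal + \Big ( \frac{1}{2} \, A + \partial_0 A - A^2 \Big ) \partial_i.
\end{align*}
The first line gives $S_{ijk0} = -t \, P_{ijk}$. In the second line,
\[\frac{1}{2} \, A + \partial_0 A - A^2 = t^2 \Big ( \partial_t \Ric - \Ric^2 + \frac{1}{2t} \, \Ric \Big )\]
as endomorphisms. The standard equation $g_{jk} \, \partial_t \Ric_i^k = \Delta \Ric_{ij} + 2 \, R_{ikjl} \, \Ric^{kl}$ now gives $S_{i0j0} = t^2 M_{ij}$. \qed

\begin{proposition}
\label{soliton}
The vector field $Y = \partial_0 - (\frac{s}{2} + t^{1/2} \rho) \, \partial_s$ satisfies
\[G + \mathcal{L}_Y G = -2 \, \Ric_G.\]
\end{proposition}

\textbf{Proof.}
The contracted Bianchi identity and the equation $\partial_t \scal = \Delta \scal + 2 \, |\Ric|^2$ give
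\begin{equation}
\label{traces}
g^{pq} P_{ipq} = \frac{1}{2} \, \partial_i \scal, \qquad g^{pq} M_{pq} = \frac{1}{2} \Big ( \partial_t \scal + \frac{1}{t} \, \scal \Big ).
\end{equation}
By (\ref{rule}), $\Ric_G$ is the basic tensor with components $g^{pq} S_{apbq}$. Thus
\[(\Ric_G)_{ij} = \Ric_{ij}, \qquad (\Ric_G)_{i0} = \frac{1}{2} \, \partial_i \rho, \qquad (\Ric_G)_{00} = \frac{1}{2} \, \partial_0 \rho.\]
For arbitrary indices $\mu,\nu$ we have $(\mathcal{L}_Y G)_{\mu\nu} = \partial_0 G_{\mu\nu} + G_{\mu s} \, \partial_\nu Y^s + G_{\nu s} \, \partial_\mu Y^s$. The $is$ and $ss$ components vanish, and the others are
\begin{align*}
(\mathcal{L}_Y G)_{ij} &= -G_{ij} - 2 \, \Ric_{ij}, \\
(\mathcal{L}_Y G)_{i0} &= -\partial_i \rho, \\
(\mathcal{L}_Y G)_{00} &= \partial_0 \rho - 2 \, t^{-1/2} \, \partial_0 (t^{1/2} \rho) = -G_{00} - \partial_0 \rho, \\
(\mathcal{L}_Y G)_{0s} &= -\tfrac{1}{2} \, t^{-1/2} - \tfrac{1}{2} \, t^{-1/2} = -G_{0s}.
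\end{align*}
This proves the identity. \qed \\

We now regard $S$ as a time-dependent $4$-tensor on the fixed vector bundle $E = TM \oplus \mathbb{R} \, \partial_0$ over $M$. Thus $\partial_t S$ is obtained by differentiating the components in Proposition \ref{curvature}. At each time, (\ref{connection}) defines a connection on $E$, namely
\[\tilde D_X (Z + c \, \partial_0) = D_X Z - c \, AX + X(c) \, \partial_0.\]
Let $\tilde\Delta = g^{pq} (\tilde D_p \tilde D_q - \tilde D_{D_p \partial_q})$ be its Laplacian. For an algebraic curvature tensor $U$ on $E$ and an endomorphism $B$ of $E$, we write
\begin{align*}
Q(U)(v_1,v_2,v_3,v_4) &= \sum_{p,q=1}^n U(v_1,v_2,e_p,e_q) \, U(v_3,v_4,e_p,e_q) \\
&+ 2 \sum_{p,q=1}^n U(v_1,e_p,v_3,e_q) \, U(v_2,e_p,v_4,e_q) \\
&- 2 \sum_{p,q=1}^n U(v_1,e_p,v_4,e_q) \, U(v_2,e_p,v_3,e_q), \\
(B \cdot U)(v_1,v_2,v_3,v_4) &= U(Bv_1,v_2,v_3,v_4) + \hdots + U(v_1,v_2,v_3,Bv_4),
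\end{align*}
where $e_1,\hdots,e_n$ is a $g(t)$-orthonormal basis of $T_x M$.

\begin{proposition}
\label{evolution}
Define $B$ by $B \partial_i = \Ric_i^k \, \partial_k$ and $B \partial_0 = \frac{t}{2} \, \nabla \scal$. Then
\[\partial_t S = \tilde\Delta S + Q(S) - B \cdot S.\]
\end{proposition}

\textbf{Proof.}
When a metric $G$ is varied in the direction $-2 \, \Ric_G$, the variation of its curvature tensor is
\begin{equation}
\label{standard}
\Delta_G \Rm_G + Q_G(\Rm_G) - \Ric_G \cdot \Rm_G.
\end{equation}
Here $Q_G$ is defined like $Q$, with the sums replaced by contractions with $G^{-1}$, and $\Ric_G$ acts as an endomorphism. This is \cite[Theorem 7.1]{Hamilton-3}, rewritten using the first Bianchi identity. Its proof is a local computation with the Bianchi and Ricci identities, and is valid in every signature.

Let $\Phi_\tau$ be the local flow of $Y$. By Proposition \ref{soliton}, the metrics $e^\tau \, \Phi_\tau^* G$ vary in the direction $-2 \, \Ric_G$ at $\tau = 0$. Their curvature tensors are $e^\tau \, \Phi_\tau^* \Rm_G$. Since $\Rm_G = t^{-1} S$ is basic and $Y \equiv \partial_0$, the expression (\ref{standard}) equals
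\[\Rm_G + \mathcal{L}_Y \Rm_G = t^{-1} S + \partial_0 (t^{-1} S) = \partial_t S.\]
On the other hand, by (\ref{rule}), each contraction in (\ref{standard}) contributes a factor $t$, while each $\Rm_G$ contributes a factor $t^{-1}$. This gives $Q_G(\Rm_G) = Q(S)$. It also gives $\Delta_G \Rm_G = \tilde\Delta S$, because $\tilde D_p \partial_q \equiv D_p \partial_q$ and so only derivatives along $M$ occur. Finally, the Ricci endomorphism of $G$ is $tB$ modulo $\partial_s$, so $\Ric_G \cdot \Rm_G = B \cdot S$. \qed

\section{The reaction terms at a plane of zero curvature}

In this section we work in one fiber of $E$, and denote its complexification by $V$.

\begin{lemma}
\label{algebra}
Let $U$ be a real algebraic curvature tensor with $U[\,\cdot\,,\cdot\,] \geq 0$ on $V \times V$. If $U[z,w] = 0$, then
\[(B \cdot U)[z,w] = 0 \qquad \text{and} \qquad Q(U)[z,w] \geq 0.\]
\end{lemma}

\textbf{Proof.}
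The function $\tau \mapsto U[z + \tau Bz,w + \tau Bw]$ has a minimum at $\tau = 0$. This gives the first assertion.

For the second, consider the Hermitian form on $\Lambda^2 V$ given by
\[\langle v_1 \wedge v_2,v_3 \wedge v_4 \rangle = U(v_1,v_2,\bar v_3,\bar v_4).\]
Given $\xi,\eta \in V$, put $\sigma = \xi \wedge w + z \wedge \eta$. For $\zeta \in \mathbb{C}$ we have
\[(z + \zeta \xi) \wedge (w + \zeta \eta) = z \wedge w + \zeta \sigma + \zeta^2 \, \xi \wedge \eta.\]
Averaging $U[z + \zeta \xi,w + \zeta \eta] \geq 0$ over the circle $|\zeta| = r$ yields
\[r^2 \, \langle \sigma,\sigma \rangle + r^4 \, U[\xi,\eta] \geq 0.\]
Letting $r \to 0$, we see that $\langle \cdot,\cdot \rangle$ is positive semi-definite on the subspace $W = z \wedge V + w \wedge V$. Hence so is the induced Hermitian form on $W \otimes W$.

Put $a_p = z \wedge e_p$, $b_p = w \wedge e_p$, and $\omega = \sum_p (a_p \otimes b_p - b_p \otimes a_p) \in W \otimes W$. By the definition of $Q$,
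\begin{align*}
Q(U)[z,w] &= \sum_{p,q} |U(z,w,e_p,e_q)|^2 + 2 \sum_{p,q} \big ( \langle a_p,a_q \rangle \langle b_p,b_q \rangle - \langle a_p,b_q \rangle \langle b_p,a_q \rangle \big ) \\
&= \sum_{p,q} |U(z,w,e_p,e_q)|^2 + \langle \omega,\omega \rangle \geq 0. \tag*{\qed}
\end{align*}

\section{Proof of Theorem \ref{main}}

\begin{proposition}
\label{preservation}
Let $g(t)$, $t \in [0,T]$, be a smooth complete Ricci flow such that $|D^m \Rm|$ is bounded on $M \times [0,T]$ for each $m \geq 0$. Suppose that $R[\,\cdot\,,\cdot\,] \geq 0$ at $t = 0$. Then $S[\,\cdot\,,\cdot\,] \geq 0$ on $E \otimes \mathbb{C}$ for all $t \in [0,T]$.
\end{proposition}

\textbf{Proof.}
The tensors $tP$ and $t^2 M$ extend smoothly to $t = 0$ and vanish there. By Proposition \ref{curvature}, $S$ is therefore smooth up to $t = 0$, and $S[\,\cdot\,,\cdot\,] \geq 0$ at that time.

We take norms with respect to the metric $h = g(t) + (dx^0)^2$ on $E$. Define
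\[I(v_1,v_2,v_3,v_4) = h(v_1,v_3) \, h(v_2,v_4) - h(v_1,v_4) \, h(v_2,v_3).\]
Call a pair $z,w$ \emph{unitary} if it is orthonormal for the Hermitian extension of $h$. For such a pair, $I[z,w] = 1$ and $|U[z,w]| \leq |U|$ for every $4$-tensor $U$. The connection $\tilde D$ differs from the metric connection $D \oplus d$ by the term involving $A$, and $A$, $DA$ and $\partial_t h$ are bounded. Hence $\tilde D I$, $\tilde\Delta I$ and $\partial_t I$ are bounded. So are $B$ and $S$, and we put $C_0 = \sup |S|$.

Under our assumptions there is a smooth function $\varphi: M \to [1,\infty)$ with compact sublevel sets such that $|\nabla \varphi|$ and $|\Delta \varphi|$ are bounded on $M \times [0,T]$ (see \cite[Lemma 5.1]{Hamilton-Harnack}; for compact $M$, take $\varphi = 1$). For $\varepsilon,\lambda > 0$, set
\[\psi = \varepsilon \, e^{\lambda t} \, \varphi, \qquad \hat S = S + \psi I, \qquad Z = \partial_t \hat S - \tilde\Delta \hat S - Q(\hat S) + B \cdot \hat S.\]
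By Proposition \ref{evolution},
\begin{align*}
Z - \lambda \psi I &= \psi \, (\partial_t I - \tilde\Delta I + B \cdot I) - 2 \, \tilde D_{\nabla \psi} I - (\Delta \psi) \, I \\
&\quad - \big ( Q(S + \psi I) - Q(S) \big ).
\end{align*}
Since $Q$ is quadratic and $\varphi \geq 1$, it follows that
\begin{equation}
\label{error}
|Z - \lambda \psi I| \leq C_1 \, (\psi + \psi^2),
\end{equation}
with $C_1$ independent of $\varepsilon$ and $\lambda$. Fix $\lambda > C_1 (1 + C_0)$.

We show that $\hat S[z,w] > 0$ for all unitary pairs. This holds at $t = 0$, and also wherever $\psi > C_0$, hence outside a compact subset of $M$. If it fails somewhere, there are thus a first time $t_0 > 0$, a point $x_0$, and a unitary pair $z,w$ at $(x_0,t_0)$ with $\hat S[z,w] = 0$. At this point $\psi \leq C_0$, so (\ref{error}) gives
\begin{equation}
\label{positive}
Z[z,w] \geq \big ( \lambda - C_1 (1 + C_0) \big ) \, \psi > 0.
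\end{equation}

Every nonzero decomposable $2$-vector is a multiple of the wedge product of a unitary pair. So $\hat S[\,\cdot\,,\cdot\,] \geq 0$ on all pairs for $t \leq t_0$. At time $t_0$, extend $z$ and $w$ by $\tilde D$-parallel transport along the geodesics from $x_0$, and keep these local sections constant in time. The function $f = \hat S[z,w]$ is nonnegative for $t \leq t_0$ and vanishes at $(x_0,t_0)$. At that point, therefore,
\[(\partial_t \hat S - \tilde\Delta \hat S)[z,w] = \partial_t f - \Delta f \leq 0.\]
Lemma \ref{algebra}, applied to $\hat S$, now gives $Z[z,w] \leq 0$. This contradicts (\ref{positive}). Letting $\varepsilon \to 0$ finishes the proof. \qed \\

\textbf{Proof of Theorem \ref{main}.}
Fix $0 < \alpha < t < T$. By Lemma \ref{complex}, we have $R[\,\cdot\,,\cdot\,] \geq 0$ at all times. In particular the sectional curvature is nonnegative, so $|\Rm| \leq c(n) \, \scal$ is bounded on $M \times [\alpha/2,t]$. For a complete Ricci flow, such a bound implies that every $|D^m \Rm|$ is bounded on $M \times [\alpha,t]$, by Shi's estimates (\cite{Shi}; see also \cite[Theorem 13.1]{Hamilton-survey}).

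Thus Proposition \ref{preservation} applies to the flow $g(\alpha + \tau)$, $\tau \in [0,t-\alpha]$. At $\tau = t - \alpha$, we evaluate its tensor $S$ on the pair $v + \tau^{-1} \partial_0$, $w$. By Proposition \ref{curvature}, this gives
\[M(w,w) + 2 \, P(v,w,w) + R(v,w,v,w) + \Big ( \frac{1}{2(t-\alpha)} - \frac{1}{2t} \Big ) \, \Ric(w,w) \geq 0\]
for the original flow at time $t$. The theorem follows as $\alpha \to 0$. \qed \\

Corollary \ref{trace} follows from the theorem and (\ref{traces}). The same limit, applied to arbitrary complex pairs, shows that $S[\,\cdot\,,\cdot\,] \geq 0$ for the original flow. This is the stronger statement \cite[Proposition 9]{Brendle}.

\begin{thebibliography}{99}

\bibitem{Brendle}
S.~Brendle, \textit{A generalization of Hamilton's differential Harnack inequality for the Ricci flow,} J. Diff. Geom. 82, 207--227 (2009)

\bibitem{Brendle-Schoen}
S.~Brendle and R.~Schoen, \textit{Manifolds with $1/4$-pinched curvature are space forms,} J. Amer. Math. Soc. 22, 287--307 (2009)

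\bibitem{Brinkmann}
H.W.~Brinkmann, \textit{Einstein spaces which are mapped conformally on each other,} Math. Ann. 94, 119--145 (1925)

\bibitem{CT}
E.~Cabezas-Rivas and P.M.~Topping, \textit{The canonical expanding soliton and Harnack inequalities for Ricci flow,} Trans. Amer. Math. Soc. 364, 3001--3021 (2012)

\bibitem{Chow-Chu}
B.~Chow and S.C.~Chu, \textit{A geometric interpretation of Hamilton's Harnack inequality for the Ricci flow,} Math. Res. Lett. 2, 701--718 (1995)

\bibitem{Chow-Knopf}
B.~Chow and D.~Knopf, \textit{New Li-Yau-Hamilton inequalities for the Ricci flow via the space-time approach,} J. Diff. Geom. 60, 1--54 (2002)

\bibitem{Eisenhart}
L.P.~Eisenhart, \textit{Dynamical trajectories and geodesics,} Ann. of Math. 30, 591--606 (1928--29)

\bibitem{Hamilton-3}
R.~Hamilton, \textit{Three-manifolds with positive Ricci curvature,} J. Diff. Geom. 17, 255--306 (1982)

\bibitem{Hamilton-Harnack}
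R.~Hamilton, \textit{The Harnack estimate for the Ricci flow,} J. Diff. Geom. 37, 225--243 (1993)

\bibitem{Hamilton-survey}
R.~Hamilton, \textit{The formation of singularities in the Ricci flow,} Surveys in Differential Geometry, Vol. II, 7--136, International Press (1995)

\bibitem{Micallef-Moore}
M.~Micallef and J.D.~Moore, \textit{Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes,} Ann. of Math. 127, 199--227 (1988)

\bibitem{Mok}
N.~Mok, \textit{The uniformization theorem for compact K\"ahler manifolds of nonnegative holomorphic bisectional curvature,} J. Diff. Geom. 27, 179--214 (1988)

\bibitem{Ni-Wolfson}
L.~Ni and J.~Wolfson, \textit{Positive complex sectional curvature, Ricci flow and the differential sphere theorem,} arXiv:0706.0332

\bibitem{Shi}
W.X.~Shi, \textit{Deforming the metric on complete Riemannian manifolds,} J. Diff. Geom. 30, 223--301 (1989)

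\bibitem{Tseytlin}
A.A.~Tseytlin, \textit{A class of finite two-dimensional sigma models and string vacua,} Phys. Lett. B 288, 279--283 (1992), arXiv:hep-th/9205058

\bibitem{Wilking}
B.~Wilking, \textit{A Lie algebraic approach to Ricci flow invariant curvature conditions and Harnack inequalities,} J. Reine Angew. Math. 679, 223--247 (2013)

\end{thebibliography}
\end{document}
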